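# Unitary Representations and Feigin-Fuks Parameter Space of All Twisted N=4 Superconformal Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The irreducible unitary representations of the N=4 SU(2)$_k$ superconformal algebras are determined for every value of the outer twist $\rho$. Those of the large N=4 algebra are determined for the twist that exchanges its two SU(2) currents. These are all the N=4 sectors that the spectral flow cannot reach from the Neveu-Schwarz sector. The main tool is a positivity identity, which shows that every Feigin-Fuks module is irreducible in a strip of the momentum plane whose width is the length of the unitary segment. We also find all complex momenta at which these modules are reducible, and the characters of all unitary representations of the $\rho$-twisted algebras.

---

Feigin-Fuks (FF) representations [1] turn questions about a conformal algebra into questions about free oscillators and a complex momentum. For the N=4 SU(2)$_k$ algebras they were constructed by Matsuda [2], who later showed how the spectral flow acts on the free fields [3]. In Ref. [3] he also derived a necessary condition for unitarity in the Neveu-Schwarz (NS) and Ramond sectors: the momentum must lie on a cross in the complex plane.

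The spectral flow of Schwimmer and Seiberg [4] removes only inner twists. It leaves a continuous family of SU(2)$_k$ algebras, labelled by an outer twist $\rho$, and one twisted form of the large N=4 algebra [5]. Without outer twists, the unitary representations are known from Refs. [6,7], and Kac, Möseneder Frajria and Papi have given complete proofs [8,9]. For non-integer $\rho$ there are FF representations [10], a determinant formula [11,12], and necessary conditions for unitarity (see Ref. [13] and Eq. (2.8) of Ref. [14]). We know of no proof that these conditions are sufficient, and of no classification for the twisted large algebra.

Here we settle both cases. We first prove a structure theorem for the FF modules, valid for all twists and all complex momenta. From it we deduce that the known necessary conditions are sufficient for every $\rho$. We then locate the reducible momenta and compute the characters. Finally we classify the unitary representations of the twisted large algebra.

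The SU(2)$_k$ algebra contains Virasoro generators $L_m$ with $c=6k$, primary SU(2) currents $T^i_m$ of level $k$, and primary supercurrents $G^a_s,\bar G_{a,s}$ $(a=1,2)$ of weight $3/2$. They satisfy $\{G,G\}=\{\bar G,\bar G\}=0$ and

$$[T^i_m,G^a_s]=-\tfrac12(\sigma^i)^a{}_bG^b_{m+s},\qquad [T^i_m,\bar G_{a,s}]=\tfrac12\bar G_{b,m+s}(\sigma^i)^b{}_a,$$

$$\{G^a_s,\bar G_{b,s'}\}=2\delta^a_bL_{s+s'}-2(s-s')(\sigma^i)^a{}_bT^i_{s+s'}+\tfrac k2(4s^2-1)\delta^a_b\delta_{s+s',0}.\tag{1}$$

The fields $G^2,\bar G_1$ have isospin $+\frac12$ and are denoted collectively by $G^+$. The other two are denoted by $G^-$. With $\theta=\rho/2$, the modes of $G$ lie in $\mathbb Z+\frac12+\theta$ and those of $\bar G$ in $\mathbb Z+\frac12-\theta$.

A representation is unitary if it has a positive inner product with $L_m^\dagger=L_{-m}$, $T_m^{i\dagger}=T^i_{-m}$ and $G_s^{a\dagger}=\bar G_{a,-s}$. We assume that $L_0$ is diagonalizable, with finitely many states below any energy.

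An additional inner twist $\eta$ is removed by the flow

$$L_m\to L_m+\eta T^3_m+\tfrac{k\eta^2}4\delta_{m,0},\quad T^3_m\to T^3_m+\tfrac{k\eta}2\delta_{m,0},\quad T^\pm_m\to T^\pm_{m\pm\eta},\quad G^\pm_s\to G^\pm_{s\pm\eta/2}.\tag{2}$$

This preserves our class of representations, since unitarity gives $(T^3_0)^2\le kL_0$. The flow with $\eta=1$ shifts $\theta$ by $\frac12$, and the exchange

$$(G^1,G^2,\bar G_1,\bar G_2)\to(\bar G_2,-\bar G_1,G^2,-G^1)\tag{3}$$

reverses $\theta$. It is therefore enough to take $0\le\theta<\frac12$.

The raising operators are the positive modes and $T_0^+$. We write $M(h,j)$ for the Verma module whose highest weight vector $v$ has $L_0=h$ and $T^3_0=j$, and $L(h,j)$ for its irreducible quotient. Throughout we use

$$K=k+1,\qquad y=j+\tfrac12,\qquad r=\tfrac12-\theta,\qquad h=\frac{y^2-x^2}{K}+\frac{K-2}4+\theta^2.\tag{4}$$

We first recall the necessary conditions. Unitarity of the currents requires $k$ and $2j$ to be integers with $0\le 2j\le k$. We take $k\ge1$, as $k=0$ gives only the trivial representation. From Eq. (1),

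$$\|G^2_{-r}v\|^2=2\big(h-h_*(j)\big),\qquad h_*(j)=(1-2\theta)j+k\theta(1-\theta),\tag{5}$$

so $h\ge h_*(j)$. In terms of $x$ this reads $x^2\le x_0^2$, where

$$x_0=Kr-y=\tfrac k2-j-K\theta.\tag{6}$$

The vector $G^2_{-r}v$ is a highest weight vector of the current algebra, with spin $j+\frac12$. If $j=k/2$ it must vanish, and then $h=h_*(k/2)$.

*Twisted FF modules*

Let $0\le j\le(k-1)/2$. The module $\mathcal F(x,j)$ is the tensor product of three spaces:

- the Fock space of a boson, with $[\varphi_m,\varphi_n]=m\delta_{m+n,0}$ and $\varphi_0=0$;
- the unitary spin-$j$ representation of SU(2) currents $J^i_m$ of level $k-1$;
- the Fock space of fermions with $\{\gamma^a_s,\bar\gamma_{b,s'}\}=\delta^a_b\delta_{s+s',0}$, moded like $G$ and $\bar G$.

Each factor carries its standard positive inner product. Put

$$f_{a,m}=\sum_s:\!\bar\gamma_{a,-s}\gamma^a_{s+m}\!:\quad(\text{no sum on }a),\qquad S^i=\tfrac12:\!\bar\gamma\sigma^i\gamma\!:,\qquad\tau=\sqrt{2/K}.$$

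The generators of Refs. [2,3,10] are $T^i=J^i+S^i$ and

$$G^a_s=i\tau\big[(x+ks)\gamma^a_s+Y^a_s\big],\qquad \bar G_{a,s}=i\tau\big[(x+ks)\bar\gamma_{a,s}-(Y^a_{-s})^\dagger\big],$$

$$Y^a_s=\sum_m\Big[\Big(\frac{\varphi_m}{i\tau}+f_{3-a,m}+\theta\delta_{m,0}\Big)\gamma^a_{s-m}-J^i_m(\sigma^i\gamma_{s-m})^a\Big].\tag{7}$$

The constant $\theta$ comes from the twisted contraction $(z/w)^\theta/(z-w)$ of the fermions. The ground state $v$ of spin component $j$ is a highest weight vector with the weight (4). The momentum used in Ref. [3] is $t=i\tau(x-k/2)$.

By Eq. (7), taking adjoints sends the generators at $x$ to those at $-\bar x$. Hence the orthogonal complement of a submodule of $\mathcal F(x,j)$ is a submodule of $\mathcal F(-\bar x,j)$. In particular $\mathcal F(x,j)$ is unitary for imaginary $x$.

The flow is generated by $J^3+S^3$, so it acts separately on the currents and the fermions [3]. Eq. (7) is also covariant under the exchange (3), applied to $\gamma,\bar\gamma$. For $0<\theta<\frac12$, the flow with $\eta=1$ followed by this exchange identifies the modules with parameters

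$$(\theta,x,j)\quad\text{and}\quad\big(\tfrac12-\theta,\ x,\ \tfrac{k-1}2-j\big).\tag{8}$$

This identification preserves submodules and reverses the sign of $x_0$.

*A positivity identity*

Let $u\in\mathcal F(x,j)$ be a unit vector of definite energy and isospin $j'=j+d$ that is killed by all raising operators. The currents $T^i$ act unitarily for every $x$, so $0\le j'\le k/2$. We write $\langle A\rangle=\langle u,Au\rangle$.

The vector $u$ is killed by

$$\Omega=\frac1{i\tau}\sum_{s>0}\big(\bar\gamma_{a,-s}G^a_s+\gamma^a_{-s}\bar G_{a,s}\big).$$

We shall evaluate ${\rm Re}\langle\Omega\rangle$. The idea is modelled on the Laplacian of Kostant and of Garland and Lepowsky [15], and on the use of $\sum_{m>0}\varphi_{-m}L_m$ for Virasoro singular vectors [16].

Let $N$ count the fermion quanta, and let $E_0$ be their energy at $\theta=0$. Their actual energy is $E=E_0+\theta f$, where $f=f_{1,0}+f_{2,0}$. Let $N_J$ be the level of excitation of the currents $J^i$, and let $L^S$ be the Sugawara zero mode of the level-one currents $S^i$. With $R=\frac12(f_1+f_2)$ and $S^3=\frac12(f_1-f_2)$, bosonization gives

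$$L^S=\sum_m:\!S^3_{-m}S^3_m\!:,\qquad E_0-L^S=\sum_m:\!R_{-m}R_m\!:.$$

Consequently

$$E_0\ge L^S\ge(S^3_0)^2,\qquad \sum_mf_{1,m}f_{2,-m}=E_0-2L^S.\tag{9}$$

The terms $x+ks$ of Eq. (7) contribute $xN+kE$ to $\Omega$. In the remaining part we replace the $\bar G$ terms by their adjoints, which does not change the real part of the expectation value. This gives

$$\sum_{s>0}\bar\gamma_{a,-s}Y^a_s-\sum_{s<0}Y^a_s\bar\gamma_{a,-s}=\frac2{i\tau}\sum_m\varphi_mR_{-m}-2J\!\cdot\!S+2\sum_mf_{1,m}f_{2,-m}+\theta f,$$

where $J\cdot S=\sum_mJ^i_mS^i_{-m}$. The boson term is antihermitian and drops out. Therefore

$$0={\rm Re}\,x\,\langle N\rangle+\langle KE+E_0-4L^S-2J\!\cdot\!S\rangle.\tag{10}$$

There are two ways to evaluate $\langle J\cdot S\rangle$. The Sugawara formula for $T=J+S$ gives

$$j'(j'+1)=j(j+1)+\langle KN_J+3L^S+2J\!\cdot\!S\rangle.$$

Alternatively, substitute $J=T-S$ and use the highest weight conditions on $u$. This gives

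$$\langle J\!\cdot\!S\rangle=\langle T^i_0S^i_0\rangle-3\langle L^S\rangle=(j'+1)\langle S^3_0\rangle-3\langle L^S\rangle.$$

So Eq. (10) takes the two forms

$$-{\rm Re}\,x\,\langle N\rangle=\langle K(E+N_J)+E_0-L^S\rangle-d(2y+d),\tag{11}$$

$$-{\rm Re}\,x\,\langle N\rangle=\langle KE+E_0+2L^S-(2y+2d+1)S^3_0\rangle.\tag{12}$$

We claim that their common value is at least $x_0\langle N\rangle$.

After using the inequalities (9), only operators that are diagonal in the basis of occupation numbers and $J^3_0$ weights remain. It suffices to treat one basis vector of isospin $j'$. On it, write $S^3_0=d_F$ and $J^3_0=j+d_J$, and put $e=E_0-N/2$. Then $e$ is a non-negative integer, and

$$d=d_J+d_F,\qquad d_J\in\mathbb Z,\qquad d_J\le N_J,\qquad |d_F|\le N/2,\qquad d_F\le e+1.$$

The last inequality holds because at most two quanta of isospin $+\frac12$ can occupy the lowest mode. Since $E\ge e+rN$, we also have

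$$KE-x_0N\ge Ke+yN.$$

Suppose first that $d\le1$, and use Eq. (12). We must show that

$$yN+E_0+2d_F^2-(2y+2d+1)d_F\ge0.$$

This is clear for $d_F\le0$, because $2y+2d+1=2j'+2>0$. For $d_F>0$, the bounds $N\ge2d_F$ and $E_0\ge d_F$ show that the left side is at least $2d_F(d_F-d)$. This is non-negative, since $d_F-d$ is an integer greater than $-1$.

Suppose next that $d\ge\frac32$, and use Eq. (11). The integer $N_J+e$ is at least $d-1$, and hence at least $d/2$. Put $m_*=\min(N_J+e,d)$. Then $m_*\ge d/2$ and $N\ge2(d-m_*)$. Also $j'\le k/2$ means $K-2y\ge2d$. Thus

$$K(N_J+e)+yN-d(2y+d)\ \ge\ m_*(K-2y)-d^2\ \ge\ d(2m_*-d)\ \ge\ 0.$$

This proves the claim, and so

$$({\rm Re}\,x+x_0)\langle N\rangle\le0.\tag{13}$$

Now let ${\rm Re}\,x>-x_0$. By Eq. (13), $u$ contains no fermions. The conditions on $T^i$ then put its current part in the highest weight state. The condition $G^a_su=0$ at $s=\frac12+\theta$ reduces to $\sum_{m\ge1}\varphi_m\gamma^a_{s-m}u=0$, so $u$ contains no bosons either. Hence $u$ is a multiple of $v$.

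Every non-zero submodule contains a vector such as $u$, so it contains $v$. Taking orthogonal complements, we see that $v$ generates $\mathcal F(x,j)$ when ${\rm Re}\,x<x_0$. If $x_0<0$, we apply the same argument after the identification (8). We have proved the following.

**Theorem 1.** *The module $\mathcal F(x,j)$ has exactly one irreducible submodule if ${\rm Re}\,x>-|x_0|$, and exactly one irreducible quotient if ${\rm Re}\,x<|x_0|$. It is irreducible in the strip $|{\rm Re}\,x|<|x_0|$.*

*Unitary representations*

Let $j\le(k-1)/2$. For imaginary $x$, the unitary module $\mathcal F(x,j)$ contains $L(h,j)$. If $x_0=0$, this already covers all $h\ge h_*(j)$.

If $x_0\ne0$, every $h>h_*(j)$ comes from a point of the strip, so $L(h,j)\cong\mathcal F(x,j)$. On each weight space of $M(h,j)$, the hermitian form then has constant rank for $h>h_*(j)$. It depends continuously on $h$, so it also has constant signature. It is positive semidefinite for large $h$, and therefore for all $h\ge h_*(j)$. This deformation step is the same as in Ref. [8].

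It remains to reach spin $k/2$. Take $j=(k-1)/2$ and $h=h_*(j)+\epsilon$ with $\epsilon>0$, and put $w=G^2_{-r}v$. Then $\langle w,w\rangle=2\epsilon$. Every raising generator kills $w$ except $\bar G_{2,r}$, and $\bar G_{2,r}w=2\epsilon v$.

Write an element $A$ of the enveloping algebra in normal order, with Cartan part $A_0$. Terms with raising operators only, or lowering operators only, have zero expectation value in $w$. Terms with both contribute $O(\epsilon^2)$. Hence

$$\lim_{\epsilon\to0}\frac{\langle w,Aw\rangle}{\langle w,w\rangle}=A_0\big(h_*(j)+r,\ j+\tfrac12\big)=A_0\big(h_*(\tfrac k2),\ \tfrac k2\big).$$

The right side is the functional that defines the form on $L(h_*(k/2),k/2)$. It is a limit of positive functionals, so this representation is unitary.

**Theorem 2.** *For $0\le\theta<\frac12$ and $k=1,2,\dots$, the irreducible unitary representations are exactly the following $L(h,j)$.*

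(A) *Massive representations*

$$h>(1-2\theta)j+k\theta(1-\theta),\qquad j=0,\tfrac12,\dots,\tfrac{k-1}2.$$

(B) *Massless representations*

$$h=(1-2\theta)j+k\theta(1-\theta),\qquad j=0,\tfrac12,\dots,\tfrac k2.$$

In the FF parameter space, the representation $L(h,j)$ attached to the momentum $t$ is thus unitary if and only if

$${\rm Im}\,t=-\frac{k\tau}2,\qquad\text{or}\qquad{\rm Re}\,t=0\ \text{ and }\ \Big|{\rm Im}\,t+\frac{k\tau}2\Big|\le\tau\Big|\frac k2-j-(k+1)\theta\Big|.\tag{14}$$

At $\theta=0$ this is the cross of Ref. [3]. Its vertical arm shrinks to a point at $\theta=(k-2j)/(2k+2)$, and then opens again.

*Reducible momenta*

From here on we use the determinant formula of Kac and Wakimoto (Ref. [12], Theorem 4.2 and Sec. 5.4; Ref. [17] for $\theta=0$). Let $\Sigma$ be the union, with multiplicity, of $\mathbb Z+\frac12+\theta$ and $\mathbb Z+\frac12-\theta$. In the variables (4), and up to a non-zero constant, the determinant of $M(h,j)$ on a weight space is a product of powers of these factors:

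| Type | Factor | Range | Shift of $(h,j)$ |
|---|---|---|---|
| (a) | $2y+nK-m$ | $m\ge1,\ n\ge0$ | $(mn,-m)$ |
| (a) | $nK-2y-m$ | $m,n\ge1$ | $(mn,m)$ |
| (b) | $4x^2-(m+nK)^2$ | $m,n\ge1$ | $(mn,0)$ |
| (c) | $x^2-(Ks-y)^2$ | $s\in\Sigma$ | $(\lvert s\rvert,\frac12{\rm sgn}\,s)$ |

The exponent of a factor is the dimension of that weight space in the Verma module with the shifted highest weight. In case (c), the corresponding fermionic oscillator is omitted.

We call $(h,j)$ *atypical* if a factor (c) vanishes, that is, if it lies on one of the lines

$$h=h_s(j)\equiv2sy-Ks^2+\tfrac{K-2}4+\theta^2,\qquad s\in\Sigma.\tag{15}$$

Otherwise we call it *typical*. Note that $h_r=h_*$.

By the Jantzen sum formula and induction, the highest weight of any composition factor of $M(h,j)$ is reached by a chain of moves of three kinds:

- (a) keeps $x$ and sends $y$ to a point of $-y+K\mathbb Z$;
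- (b) keeps $y$ and sends $|x|$ to $|x|-nK$;
- (c) shifts the weight along a line (15).

The set $\Sigma$ is stable under reflection and integer shifts, so all three moves preserve both atypicality and typicality. Inverting the triangular multiplicity matrix, we can write ${\rm ch}\,L(h,j)$ as a combination of the Verma characters reached by such chains.

We put ${\rm ch}={\rm tr}\,q^{L_0}z^{T^3_0}$. Then ${\rm ch}\,M(h,j)=q^hz^jP$, where

$$P=\frac{\Theta}{\prod_{n\ge1}(1-q^n)^2(1-zq^n)(1-z^{-1}q^{n-1})},\qquad\Theta=\prod_{s\in\Sigma,\ s>0}(1+z^{1/2}q^s)(1+z^{-1/2}q^s).$$

The Weyl-Kac formula at level $k-1$ gives

$${\rm ch}\,\mathcal F(x,j)=q^hP\sum_{m\in\mathbb Z}q^{Km^2+2ym}\big(z^{j+Km}-z^{-j-1-Km}\big).\tag{16}$$

This is an alternating sum of Verma characters with the same $x$, over the points of $\pm y+K\mathbb Z$.

The *leading term* of a series will mean the one with the lowest power of $q$ and, among those, the highest power of $z$. In a combination of integrable level-$k$ characters, the leading term has $0\le j'\le k/2$. In a combination of Verma characters, it is one of their highest weights. Comparing these two facts is a standard method, developed for superalgebras in Ref. [18]. We distinguish three cases.

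First suppose that no factor (b) or (c) vanishes. Then ${\rm ch}\,\mathcal F-{\rm ch}\,L(h,j)$ involves only Verma modules with the same $x$ and with $y'\in\pm y+K\mathbb Z$. The only such $y'$ in $[\frac12,\frac K2]$ is $y$, whose coefficient is zero. The difference has no leading term, so $\mathcal F$ is irreducible.

Next suppose that the weight is typical and a factor (b) vanishes. By the sum formula, $L(h+mn,j)$ occurs in $M(h,j)$. It occurs in no other Verma module of Eq. (16). Indeed, a move (a) either increases $|y'|$ or turns a positive $y'$ into $-y'$, so it cannot lead back to $y$. Hence $L(h+mn,j)$ occurs in $\mathcal F$, which is reducible.

Finally suppose that the weight is atypical. For $s=r+n$ with $n\ge0$, let $u_n$ be obtained from $v$ by filling all modes $\gamma^{1}_{-s'},\gamma^2_{-s'}$ with $0<s'<s$. Only the $m=0$ terms of Eq. (7) act on the following vectors, and we find

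$$G^2_{-s}u_n=i\tau(x-Ks+y)\,\gamma^2_{-s}u_n,\qquad G^1_{-s}\gamma^2_{-s}u_n=i\tau(x-Ks-y)\,\gamma^1_{-s}\gamma^2_{-s}u_n.\tag{17}$$

The exchange (3) gives the same relations for $\bar G$, with $s=\frac12+\theta+n$. Each state in Eq. (17) is fixed, up to scale, by its eigenvalues of $L_0$, $T^3_0$ and $f$.

If $\mathcal F(x,j)$ were irreducible, it would be isomorphic to $\mathcal F(-x,j)$, which has the same character and highest weight. The isomorphism would preserve $f$, since both modules would be generated by $v$. For atypical $x\ne0$ this is impossible, because one coefficient in Eq. (17) or its analogue vanishes at exactly one of $\pm x$. The point $x=0$ is atypical only if $Kr=y$. Then $G^2_{-r}v=0$, so $v$ does not generate $\gamma^2_{-r}v$.

**Theorem 3.** *For $0\le\theta<\frac12$ and complex $x$, the module $\mathcal F(x,j)$ is reducible if and only if*

$$x=\pm(Ks-y)\ \text{ for some }s\in\Sigma,\qquad\text{or}\qquad 2x\in\mathbb Z\ \text{ and }\ |2x|\ge k+2.$$

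*Characters*

By Theorems 1 and 3, every massive representation has the character (16). For the massless ones let $0<\theta<\frac12$, and consider

$$\chi_j=q^{h_*(j)}P\sum_{m\in\mathbb Z}q^{Km^2+2ym}\left(\frac{z^{j+Km}}{1+z^{1/2}q^{m+r}}-\frac{z^{-j-1-Km}}{1+z^{-1/2}q^{m+r}}\right).\tag{18}$$

Each fraction is expanded in powers of $q^{|m+r|}$. Each denominator cancels a factor of $\Theta$, after $z^{\mp1/2}q^{-m-r}$ is taken out when $m<0$. We show that $Z=\chi_j-{\rm ch}\,L(h_*(j),j)$ vanishes, using three properties.

First, the two fractions in Eq. (18) expand along the lines (15) with $s=\pm(m+r)$. So $Z$ is a combination of atypical Verma characters.

Second, the sum in Eq. (18), multiplied by $z^{1/2}\Theta$, is the affine Weyl antisymmetrization of $z^y\Theta/(1+z^{1/2}q^r)$ at level $k+2$. We apply the Weyl-Kac formula to each monomial. The resulting sum is locally finite, since the monomials occur in the level-one character $\Theta$ and $1<k+2$. So $Z$ is also a combination of integrable level-$k$ characters.

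Third, give the monomial $q^{h'}z^{j'}$ the degree $H=h'-h_*(j')$. Every lowering generator increases $H$, except $G^2_{-r}$, which preserves it. Since $G^2_{-r}v=0$, the highest weight is the only term of ${\rm ch}\,L$ with $H\le0$.

The same is true of $\chi_j$. The two numerators in Eq. (18), with their prefactors, have degrees

$$m(Km+2y-2Kr)\qquad\text{and}\qquad(m+2r)(Km+2y).$$

These are positive, with two exceptions where they vanish. The first vanishes at $m=0$, where the factor $1+z^{1/2}q^r$ of $\Theta$ is cancelled. The second vanishes at $m=-1$, $y=K/2$, but the factor taken out for $m<0$ always has positive degree. Thus every term of $Z$ has $H>0$.

If $Z\ne0$, its leading term lies on a line (15) and has $0<y'\le K/2$. Its degree is

$$h_s(j')-h_r(j')=(s-r)\big(2y'-K(s+r)\big).$$

Every $s\in\Sigma$ other than $r$ satisfies $s\ge1-r$ or $s\le-r$. So this degree is at most zero, which is a contradiction.

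**Theorem 4.** *For $0<\theta<\frac12$, the massive characters are given by Eq. (16) and the massless characters by Eq. (18).*

Adding the fractions gives $\chi_j+\chi_{j+1/2}={\rm ch}\,\mathcal F(\pm x_0,j)$. At an end of the vertical arm, the FF module therefore has exactly two composition factors, both massless. By Theorem 1 it is indecomposable if $x_0\ne0$. If $x_0=0$ it is unitary and splits. At $\theta=0$ there are instead the double poles of Ref. [6].

*The twisted large N=4 algebra*

The large algebra [19] has hermitian generators $L,G^a,J^{ab},Q^a,U$, with $a,b=1,\dots,4$. Its two SU(2) currents can be exchanged only when their levels are equal, and we call the common level $k>0$. At $k=1$ its relations are those of four real fermions $Q^a$ and a free current $U$, with

$$J^{ab}=-iQ^aQ^b,\qquad G^a=UQ^a-\tfrac i6\epsilon^{bcda}Q^bQ^cQ^d.\tag{19}$$

For general $k$ all central terms are multiplied by $k$, so that $c=3k$.

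An element of O(4) with determinant $-1$ is conjugate to a rotation in the 12-plane times the reflection of the fourth axis. The rotation is removed by spectral flow. We may thus give integer modes to $L,G^4,Q^i,J^{ij}$ and half-odd modes to $G^i,Q^4,U,J^{i4}$, where $i,j\le3$.

Let $v$ be a unit vector of lowest energy $h$ and, at that energy, highest eigenvalue $\ell$ of $J^{12}_0$. Then $Q^1_0+iQ^2_0$ kills $v$, so $Q^1_0-iQ^2_0$ does not. The weight $\ell-1$ therefore occurs at lowest energy, and $\ell$ is a positive integer or half-integer.

For $X=J^{14}_{-1/2}+iJ^{24}_{-1/2}$ we have $[X^\dagger,X]=k-2J^{12}_0$. Hence $k-2\ell$ is a non-negative integer. Furthermore,

$$(G^4_0)^2=L_0-\tfrac k8,\qquad(Q^3_0)^2=\tfrac k2,\qquad\{G^4_0,Q^3_0\}=J^{12}_0.$$

The Schwarz inequality for $G^4_0v$ and $Q^3_0v$ now gives

$$h\ge\frac k8+\frac{\ell^2}{2k}.\tag{20}$$

If $\ell=k/2$, then $X$ kills both $v$ and $G^4_0v$. Its commutator with $G^4_0$ is a non-zero multiple of $(G^1+iG^2)_{-1/2}$, which must therefore kill $v$. The N=2 subalgebra generated by $G^1,G^2$ then forces $h=\ell/2=k/4$.

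This last value is attained. The twisted fields (19) have a ground state with $(h,\ell)=(\frac14,\frac12)$, and we take the tensor product of $k$ copies.

For $\ell<k/2$ we use two known constructions. By Goddard and Schwimmer [20], the large algebra factorizes into the free fields $Q^a,U$ and the quadratic SO(4) algebra, whose currents have level $k-1$. The factorization is O(4)-covariant and preserves adjoints. The quadratic algebra in turn has the O(4)-covariant FF representation (Ref. [17], Theorem 5.2; see also Ref. [8])

$$\tilde J^{ab}=\hat J^{ab}-i\psi^a\psi^b,\qquad\tilde G^a_s=(p+2i\mu s)\psi^a_s+\sum_{m\ne0}\varphi_m\psi^a_{s-m}+\beta\sum_m\hat J^{ab}_m\psi^b_{s-m}.\tag{21}$$

Here the $\psi^a$ are real fermions and $\hat J^{ab}$ has level $k-2$. The constants are real, with $\beta^2=1/k$ and $\mu^2=(k-2)^2/(4k)$. For real $p$, Eq. (21) has the required adjoints term by term, whatever the moding.

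We mode $\psi^a$ like $G^a$. For the currents we take a unitary representation of SU(2) currents $I^i_m$ of level $k-2$ and spin $j\le(k-2)/2$, and set

$$\hat J^{ij}_m=\epsilon^{ijl}I^l_{2m}\quad(m\in\mathbb Z),\qquad\hat J^{i4}_m=I^i_{2m}\quad(m\in\mathbb Z+\tfrac12).$$

These satisfy the twisted SO(4) current algebra at level $k-2$.

The resulting representation of the large algebra is unitary. The zero modes $Q^i_0$ add spin $\frac12$, so its highest weight vector has $\ell=j+\frac12$. Its energy is

$$h=\left[\frac{j(j+1)}{2k}+\frac{3(k-2)}{16k}\right]+\frac{p^2+\mu^2}2+\frac5{16}=\frac k8+\frac{\ell^2}{2k}+\frac{p^2}2.$$

The bracket is the ground state energy of the twisted currents. Each of $\psi^4,Q^1,Q^2,Q^3,U$ contributes $\frac1{16}$. As $p$ runs over the real line, the whole range (20) is covered.

**Theorem 5.** *For $k>0$, the twisted large N=4 algebra has an irreducible unitary representation with highest weight $(h,\ell)$ if and only if $k$ is an integer and one of the following holds.*

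(A′) *Continuous families*

$$h\ge\frac k8+\frac{\ell^2}{2k},\qquad\ell=\tfrac12,1,\dots,\tfrac{k-1}2.$$

(B′) *Isolated representation*

$$h=\frac k4,\qquad\ell=\frac k2.$$

In summary, Theorems 2 and 5, together with the untwisted results [6–9] and the spectral flow, give the unitary highest weights of both N=4 algebras in every twisted sector. For the SU(2)$_k$ algebras, the unitary cross has been explained by the strip of Theorem 1, and the reducible momenta and unitary characters have been found for every twist. We have not determined the full submodule structure at the other reducible momenta, nor the characters of the twisted large algebra.
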